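\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{coro}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\dist}[1]{\|#1\|_{\mathbb{T}}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\var}{Var}
\DeclareMathOperator{\sd}{sd}
\DeclareMathOperator{\TV}{TV}
\DeclareMathOperator{\rank}{rank}

\begin{document}
\title[Rough linear statistics of random Toeplitz matrices]{Fluctuation of Eigenvalue Counts and Rough Linear Statistics for Random Toeplitz Matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $A_n$ be a normalized symmetric Toeplitz band matrix with zero diagonal, whose bandwidth tends to infinity at any rate. Its diagonals carry independent random variables with mean zero, variance one, a common fourth moment and bounded moments of order $4+\delta$. We prove a central limit theorem for $\tr f(A_n)$ whenever the variation of $f$ on $[-x,x]$ grows at most polynomially in $x$. The theorem of Liu, Sun and Wang required $f$ to be a polynomial and all moments to be bounded. Since $f$ may have jumps, we obtain Gaussian fluctuations for the eigenvalue counting function and for individual eigenvalues, even when the entries are discrete. We also show that the limiting spectral distribution has a H\"older continuous density. The proof combines a multiscale decomposition in the Fourier basis with a nonlinear large sieve inequality.
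\end{abstract}

\maketitle

\section{Introduction and main results}

A symmetric Toeplitz matrix of order $n$ is determined by $n$ numbers, and when these are random its spectrum behaves very differently from that of a Wigner matrix. Answering a question of Bai \cite{bai}, Bryc, Dembo and Jiang \cite{bdj} and Hammond and Miller \cite{hm} found the limiting spectral distribution. Band matrices were treated in \cite{bb,kargin,LW}. Sen and Vir\'ag \cite{SV} proved that the limit for full matrices has a bounded density.

The first central limit theorem (CLT) for this model is due to Chatterjee \cite{chatterjee}, for Gaussian entries and monomials of degree $o(\log n/\log\log n)$. Liu, Sun and Wang \cite{LSW} treated general entries and fixed polynomials. Later work covers process versions \cite{LS}, other patterns \cite{AS} and correlated Gaussian entries \cite{raj}. Kumar, Maurya and Saha \cite{KMS} reached Chatterjee's range of degrees for even monomials and subexponential entries. All these results concern polynomial test functions and entries with moments of every order. The closest non-polynomial result we know concerns a commutative analogue. Angst and Poly \cite{AP} proved a CLT for integrals of a class of continuous functions of a random trigonometric polynomial with symmetric i.i.d.\ coefficients having six moments.

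For Wigner matrices, CLTs are known for test functions of low regularity \cite{shch,SW} and, under moment matching conditions, for the counting function and individual eigenvalues \cite{DV,gust}. We prove such results for Toeplitz matrices. As far as we know, those on the counting function and individual eigenvalues are new even for Gaussian entries.

We use the model of \cite{LSW}. Let $b_n<n$ satisfy $b_n\to\infty$ and $b_n/n\to b\in[0,1]$. Let $D_j$ be the $n\times n$ matrix with entries $\one_{\{|r-s|=j\}}$, and put
\[
A_n=\frac1{\sqrt{b_n}}\sum_{j=1}^{b_n}a_jD_j,\qquad S_n(f)=\frac{\sqrt{b_n}}{n}\tr f(A_n).
\]
The $a_j$ are independent real random variables, not necessarily identically distributed. We assume that
\begin{equation}\label{mom}
\E a_j=0,\qquad \E a_j^2=1,\qquad \E|a_j|^{4+\delta}\le C_0
\end{equation}
for some $\delta>0$ and $C_0<\infty$, and that
\begin{equation}\label{kap}
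\E a_j^4=\kappa\quad\text{for all }j.
\end{equation}
The following is the result we improve. It is also an input to our proof, although the explicit form of its variance is not needed.

\medskip\noindent{\bf Theorem A} (\cite{LSW}, Theorems 1.1 and 4.1). {\it Assume \eqref{mom}, \eqref{kap} and $\sup_j\E|a_j|^k<\infty$ for every $k$. For each polynomial $Q$, $\var S_n(Q)$ converges to a number $\sigma(Q)^2$ depending only on $Q,b,\kappa$, and $S_n(Q)-\E S_n(Q)\to N(0,\sigma(Q)^2)$ in distribution.}
\medskip

Write $\TV(f)$ for the total variation of $f$ on $\R$. Let $\mathcal F$ be the class of functions $f:\R\to\R$ whose variation on $[-x,x]$ is bounded by a polynomial in $x$. It contains the polynomials, the Lipschitz functions and the indicators of intervals. Our main theorem is the following.

\begin{theorem}\label{main}
Assume \eqref{mom} and \eqref{kap}. For every $f\in\mathcal F$ there is $\sigma(f)\ge0$, depending only on $f,b,\kappa$, such that
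\[
S_n(f)-\operatorname{median}S_n(f)\longrightarrow N(0,\sigma(f)^2)
\]
in distribution. The median may be replaced by the expectation if $\TV(f)<\infty$, or if $\sup_j\E|a_j|^k<\infty$ for every $k$. Moreover $\var S_n(f)\le C\TV(f)^2$, where $C$ depends only on $\delta$ and $C_0$.
\end{theorem}

The median is used because $\E S_n(f)$ need not exist. The example $f(x)=x^2$ shows that four moments are necessary. We do not settle the case $\delta=0$.

Let $\mu_n$ be the expected empirical spectral distribution of $A_n$, and let $\mu$ be its weak limit, which depends only on $b$.

\begin{theorem}\label{density}
The measure $\mu$ has a bounded, H\"older continuous density $\varrho$. Under \eqref{mom}, if $y_n\to y$ and $t>0$, then $\sqrt{b_n}\,\mu_n\big((y_n,y_n+t/\sqrt{b_n}]\big)\to t\varrho(y)$.
\end{theorem}

Let $\lambda_1\le\dots\le\lambda_n$ be the eigenvalues of $A_n$. Put $\mathcal N_n(y)=\#\{k:\lambda_k\le y\}$ and $\sigma_y=\sigma(\one_{(-\infty,y]})$.

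\begin{coro}\label{count}
Assume \eqref{mom} and \eqref{kap}. For every $y\in\R$,
\[
\frac{\sqrt{b_n}}{n}\big(\mathcal N_n(y)-\E\mathcal N_n(y)\big)\longrightarrow N(0,\sigma_y^2).
\]
Suppose that $\varrho(y)>0$ and $k_n/n\to\mu((-\infty,y])$, and let $y_n$ be the least $x$ with $\E\mathcal N_n(x)\ge k_n$. Then $\sqrt{b_n}(\lambda_{k_n}-y_n)\to N(0,\sigma_y^2/\varrho(y)^2)$.
\end{coro}

The next theorem shows that these normalizations are the right ones. We do not prove that $\sigma_y>0$ at every point.

\begin{theorem}\label{positive}
If $\TV(f)<\infty$, then $\sigma(f)^2\ge\frac{\kappa-1}4\big(\int x\varrho(x)\,df(x)\big)^2$. For every $\kappa\ge1$, including the case $\kappa=1$ of random signs, $\sigma_y>0$ for $\mu$-almost every $y$.
\end{theorem}

\begin{remark}[a nonzero diagonal]\label{diag}
Add $a_0/\sqrt{b_n}$ to the diagonal, with $a_0$ independent of the other entries. The counting function becomes $\mathcal N_n(y-a_0/\sqrt{b_n})$. Centered and scaled by the same numbers as in Corollary \ref{count}, it converges to $\sigma_y\mathfrak n-\varrho(y)a_0$, where $\mathfrak n$ is standard normal and independent of $a_0$.
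\end{remark}

The main difficulty is a variance bound for step functions. Their jump must be resolved below the scale $b_n^{-1/2}$, which is the size of the perturbation caused by a single entry. In the Fourier basis, we write the trace as a sum of small terms, each depending on a short arc of frequencies. For non-Gaussian entries these terms are not independent. The key step, Lemma \ref{sieve}, shows that their variances nevertheless add, up to a constant factor and a negligible error.

Several tools come from earlier work. The Cauchy-like form of a Toeplitz matrix in the Fourier basis, and the low numerical rank of its off-diagonal blocks, are known in numerical linear algebra \cite{GKO,BKW}. Diophantine conditions were used to control characteristic functions of random trigonometric sums in \cite{KS,CN}, and Edgeworth expansions to compute variances in \cite{BCP}. Extending a CLT through a variance bound follows \cite{shch}, and the use of a Littlewood--Paley decomposition for this purpose follows \cite{SW}.

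Section \ref{blocks} introduces the blocks and subspaces used throughout. Section \ref{expectation} estimates expectations and proves Theorem \ref{density}. Section \ref{covariance} contains the variance bound. Theorem \ref{main} and its corollary are proved in Section \ref{clt}, and Theorem \ref{positive} in Section \ref{pos}.

\section{Blocks and subspaces associated with the Fourier basis}\label{blocks}

From now on $m=b_n$ is large, $A=A_n$ and $\tau=n^{-1}\tr$. Unless stated otherwise, we assume only that $a=(a_1,\dots,a_m)$ has independent coordinates satisfying \eqref{mom}. Their laws may depend on $n$. In the estimates we decrease $\delta$ so that $\delta\le1/2$. The constants $C,c>0$ do not depend on $n$ or $m$.

We write $\sd$ for standard deviation, $\|\cdot\|_2$ for the norm of $L^2(\mathbb P)$, and $\dist t$ for the distance from $t$ to $2\pi\mathbb Z$. The Euclidean norm of a vector, or of the coefficients of a polynomial, is $|\cdot|$. The operator, Hilbert--Schmidt and trace norms are $\|\cdot\|$, $\|\cdot\|_{\HS}$ and $\|\cdot\|_{\tr}$. For real symmetric $M,B$ we use the standard inequalities
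\begin{gather}
|\tr f(M+B)-\tr f(M)|\le\min\{\TV(f)\rank B,\ \|f'\|_\infty\|B\|_{\tr}\},\label{tr1}\\
|\tr f(M+B)-\tr f(M)-\tr (f'(M)B)|\le\|f''\|_\infty\|B\|_{\HS}^2.\label{tr2}
\end{gather}

\subsection{Test functions}
Fix an even real Schwartz function $\phi$ whose Fourier transform equals $1$ on $[-\frac12,\frac12]$ and vanishes outside $[-1,1]$. Put $\phi_T(x)=T\phi(Tx)$ and
\[
\Theta(x)=\int_{-\infty}^x\phi,\qquad \Psi(x)=\Theta(2x)-\Theta(x),\qquad \psi=\Psi',\qquad \chi=\phi(\cdot/4)^2*\frac1{1+x^2}.
\]
The functions $\psi$ and $\Psi$ are Schwartz, with spectrum in $\{\frac12\le|u|\le2\}$. The function $\chi$ has spectrum in $[-\frac12,\frac12]$, and $\chi\asymp(1+x^2)^{-1}$.

\begin{definition}
For $T\ge1$ write $h_{y,T}(x)=h(T(x-y))$. A \emph{bump at scale $T$} is one of the functions $\psi_{y,T}$, $\Psi_{y,T}$, $\chi_{y,T}$. A \emph{step} $\one_y$ is a function equal to $0$ on $(-\infty,y)$, to $1$ on $(y,\infty)$, and to any number in $[0,1]$ at $y$.
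\end{definition}

Bumps have uniformly bounded total variation, and
\begin{equation}\label{sandwich}
|\one_y-\Theta_{y,T'}|\le C\chi_{y,T}\qquad(T'\ge T).
\end{equation}

\subsection{Blocks}
For $0\le k<n$ let $\theta_k=2\pi k/n$ and
\[
\alpha_k=\frac1{\sqrt m}\sum_{j\le m}a_j\sin j\theta_k,\qquad \beta_k=\frac2{\sqrt m}\sum_{j\le m}\Big(1-\frac jn\Big)a_j\cos j\theta_k .
\]
Summing geometric series shows that, in the orthonormal basis $n^{-1/2}(e^{i(r+1/2)\theta_k})_{r=0}^{n-1}$, the matrix $A$ becomes the real symmetric matrix $H$ with
\begin{equation}\label{H}
H_{kk}=\beta_k,\qquad H_{kl}=-\frac{\alpha_k-\alpha_l}{n\sin(\pi(k-l)/n)}\quad(k\ne l).
\end{equation}
For an interval $I\subset\{0,\dots,n-1\}$, let $H_I$ be the principal submatrix on $I$. Define a seminorm by $[a]_I^2=|I|^{-1}\sum_{k\in I}(\alpha_k^2+\beta_k^2)$. Then
\begin{equation}\label{HS}
\E[a]_I^2\le5,\qquad \|H_I\|_{\HS}\le C|I|^{1/2}[a]_I .
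\end{equation}
If $|I|\ge2$, let $I'$ and $I''$ be its left and right halves, whose sizes differ by at most one. Put $\Delta_I(f)=\tr f(H_I)-\tr f(H_{I'})-\tr f(H_{I''})$.

\begin{lemma}\label{lowrank}
Let $N=|I|\ge2$, and let $r$ be an integer with $2^r\ge N$. Then $H_I=H_{I'}\oplus H_{I''}+B_1+B_2$, where $B_1,B_2$ are real symmetric and linear in $a$, and
\[
\rank B_1\le Cr\log N,\qquad \|B_2\|_{\HS}\le CN2^{-r}[a]_I .
\]
Consequently, for every bump $f$ at scale $T$,
\begin{equation}\label{Delta}
\|\Delta_I(f)\|_2\le C\log^2(NT).
\end{equation}
\end{lemma}

\begin{proof}
Let $d(k)$ be the distance from $k$ to $\mathbb Z\setminus I'$. Partition $I'$ into $O(\log N)$ intervals, each lying within distance $d(k_0)/4$ of one of its points $k_0$. For $l\in I''$, the function $z\mapsto(n\sin(\pi(z-l)/n))^{-1}$ is analytic and bounded by $1$ on $|z-k_0|\le d(k_0)/2$. Its first $r$ Taylor terms therefore approximate it within $2^{1-r}$ on the corresponding interval. So this kernel on $I'\times I''$ is a matrix of rank $O(r\log N)$ plus a matrix with entries at most $2^{1-r}$ in modulus. Multiplying the entries by $\alpha_k-\alpha_l$ at most doubles the rank, and this gives $B_1$ and $B_2$. For \eqref{Delta}, take $2^r\asymp TN^{3/2}$ and use \eqref{tr1} with $\|B_2\|_{\tr}\le\sqrt N\|B_2\|_{\HS}$.
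\end{proof}

\subsection{Subspaces}
Fix an integer $R\ge2$, on which constants may depend, and let $\ell$ be large. Let $V_\theta\subset\R^\ell$ consist of the vectors
\[
x_j=\operatorname{Re}\big(p(j/\ell)e^{ij\theta}\big),\qquad 1\le j\le\ell,
\]
where $p$ is a complex polynomial of degree less than $R$. This space is unchanged if the range of $j$ is translated or if $\theta$ is replaced by $2\pi-\theta$.

If $p$ has bounded degree and $j$ runs through a progression of difference $q$ in $[1,\ell]$, summation by parts gives
\begin{equation}\label{abel}
\Big|\sum_jp(j/\ell)e^{ijt}\Big|\le C|p|/\dist{qt}.
\end{equation}
Hence there is a constant $\Lambda\ge1$ such that $|x|^2\asymp\ell|p|^2$ on $V_\theta$ whenever $\dist{2\theta}\ge\Lambda/\ell$. For such $\theta$, let $U_\theta$ be an $\ell\times2R$ matrix whose columns are an orthonormal basis of $V_\theta$. Its entries are $O(\ell^{-1/2})$. After enlarging $\Lambda$, \eqref{abel} also gives, for two such points of $[0,\pi]$,
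\begin{equation}\label{gram}
\|U_\theta^{\mathsf T}U_{\theta'}\|\le\frac{C}{\ell|\theta-\theta'|}\le\frac1{10}\qquad\text{if }|\theta-\theta'|\ge\Lambda/\ell .
\end{equation}

\begin{definition}
A point $\theta$ is \emph{$\ell$-regular} if $\dist{q\theta}\ge\ell^{-0.7}$ for all integers $1\le q\le\ell^{0.1}$.
\end{definition}

The irregular points of the circle form at most $\ell^{0.2}$ arcs, of total length at most $2\ell^{-0.6}$. So the number of irregular points in a $d$-separated set is at most
\begin{equation}\label{irr}
\ell^{0.2}+2\ell^{-0.6}/d .
\end{equation}

By \eqref{mom} there is $t_0\in(0,1)$ such that $|\E e^{ita_j}|\le e^{-t^2/4}$ for $|t|\le t_0$. Put $\Gamma(x)=\frac14\sum_jx_j^2\one_{\{|x_j|\le t_0\}}$. Since $|\E a_je^{ita_j}|\le|t|$, we have
\begin{equation}\label{char}
|\E e^{i\langle a,x\rangle}|\le e^{-\Gamma(x)},\qquad |\E a_je^{i\langle a,x\rangle}|\le2|x_j|e^{-\Gamma(x)} .
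\end{equation}
The next lemma replaces any smoothness assumption on the laws of the entries.

\begin{lemma}\label{arith}
Let $\theta,\theta'\in[0,\pi]$ be $\ell$-regular, and either equal or at distance at least $\Lambda/\ell$. If $x\in V_\theta+V_{\theta'}$ and $|x|\le\ell^{0.51}$, then $\Gamma(x)\ge c\min(|x|^2,\ell^{0.2})$.
\end{lemma}

\begin{proof}
We may assume $\max|x_j|>t_0$. Represent $x$ by polynomials $p,\tilde p$, with $\tilde p=0$ if $\theta=\theta'$, and put $M=|p|+|\tilde p|$. Then $|x_j|\le CM$, and $|x|^2\asymp\ell M^2$ by \eqref{gram}. Thus $c\le M\le C\ell^{0.01}$. It also follows that $|x_j|\ge c_1$ for at least $c\ell$ indices $j$, for some constant $c_1\in(0,t_0]$.

By Dirichlet's theorem there is $1\le q\le\ell^{0.1}$ with $\dist{q\theta},\dist{q\theta'}\le C\ell^{-0.05}$. Hence $|x_{j+q}-x_j|\le C\ell^{-0.04}$. Partition $\{1,\dots,\ell\}$ into progressions of difference $q$, each with between $\ell^{0.8}$ and $3\ell^{0.8}$ terms. By \eqref{abel} and regularity, the mean of $x_j$ on each progression is $O(\ell^{-0.09})$. Each progression therefore contains a term of size $O(\ell^{-0.04})$.

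At least $c\ell^{0.2}$ progressions also contain a term with $|x_j|\ge c_1$. As the increments are small, each of these contains a term with $c_1/2\le|x_j|\le c_1$.
\end{proof}

\section{Mathematical expectation}\label{expectation}

Let $\mu_J$ be the expected empirical spectral distribution of $H_J$. Put $c_0=t_0/4$ and
\[
T_*=m^{0.5001}.
\]

\begin{theorem}\label{wegner}
Suppose that either $1\le T\le c_0\sqrt m$ and $J$ is any interval, or $1\le T\le T_*$ and $J=\{0,\dots,n-1\}$. Then, uniformly in $y$,
\[
\Big|\int\psi_{y,T}\,d\mu_J\Big|\le CT^{-1.05},\qquad \int\chi_{y,T}\,d\mu_J\le CT^{-1}.
\]
\end{theorem}

\begin{proof}
The first bound is equivalent to
\begin{equation}\label{LP}
\|\mu_J*\phi_{2T}-\mu_J*\phi_T\|_\infty\le CT^{-0.05}.
\end{equation}
Summing over dyadic scales gives $\|\mu_J*\phi_T\|_\infty\le C$. Since $\chi_{y,T}*\phi_T=\chi_{y,T}$, the second bound follows from the first in each of the two cases. So let $f=\psi_{y,T}$. We may assume $T\ge2$.

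Bisect $J$, generation by generation, until all pieces have at most $2T^{5/4}$ elements. By \eqref{Delta}, replacing $\E\tr f(H_J)$ by the sum of $\E\tr f(H_I)$ over the final pieces $I$ causes an error $O(|J|T^{-1.2})$.

Put $\ell=\lceil mT^{-1.9}\rceil$, so that $m^{0.049}\le\ell\le m/2$. In a final piece $I$, choose $\theta=\theta_k$ with $k\in I$, taking it $\ell$-regular if possible. Let $x_j=2m^{-1/2}(1-j/n)\cos j\theta$ for $j\le\ell$. Write
\[
H_I=H'+\xi\,\mathrm{Id}+G,\qquad \xi=\sum_{j\le\ell}a_jx_j,\qquad G=\sum_{j\le\ell}a_jG_j,
\]
where $H'$ is the contribution of the $a_j$ with $j>\ell$. Then $\|G_j\|\le4m^{-1/2}$. By \eqref{H}, the entries of $G_j$ are $O(j/(n\sqrt m))$ off the diagonal and $O(j|I|/(n\sqrt m))$ on it. Hence
\[
\|f''\|_\infty\E\|G\|_{\HS}^2\le CT^2|I|^3(\ell/m)^3\le C|I|T^{-1.2}.
\]

Since $\max(|\cos t|,|\cos2t|)\ge\frac12$ for all $t$, we have $|x|^2\asymp\ell/m$. For $T/2\le|u|\le2T$ this gives $|ux|^2\ge cT^{0.1}$ and $|ux|\le4m^{0.0001}\sqrt\ell\le\ell^{0.51}$. Suppose that $T\le c_0\sqrt m$ or that $\theta$ is regular. Then $\Gamma(ux)\ge cT^{0.01}$: in the first case all $|ux_j|\le t_0$, and in the second Lemma \ref{arith} applies with $R=2$.

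The spectrum of $f$ lies in this range of $u$, and $H'$ is independent of $a_1,\dots,a_\ell$. Fourier inversion and \eqref{char} therefore give
\[
|\E\tr f(H'+\xi)|+\sum_{j\le\ell}\big|\E\,a_j\tr\big(f'(H'+\xi)G_j\big)\big|\le C|I|T^2e^{-cT^{0.01}} .
\]
By \eqref{tr2}, $|\E\tr f(H_I)|\le C|I|T^{-1.2}$. This proves both bounds when $T\le c_0\sqrt m$.

Now let $c_0\sqrt m<T\le T_*$ and $|J|=n$. It remains to treat the pieces without a regular point. By \eqref{irr} their total size is $O(n\ell^{-0.6})$. Since $|f|\le C\chi_{y,c_0\sqrt m}$, the case already proved bounds their contribution by
\[
Cn\ell^{-0.6}m^{-1/2}\le Cnm^{-0.529}\le CnT^{-1.05}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{density}]
For Gaussian entries, $\mu_n\to\mu$ weakly by \cite{LW}. The same holds under \eqref{mom}, since by Taylor's formula replacing one entry by a Gaussian changes $\E\tau(e^{itA})$ by $O(|t|^3m^{-3/2})$.

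Thus \eqref{LP} holds for $\mu$ and all $T\ge1$. By Bernstein's inequality for band-limited functions, $\mu*\phi_{2T}-\mu*\phi_T$ has derivative $O(T^{0.95})$. Summing over dyadic $T$ shows that $\mu$ has a bounded density $\varrho$, H\"older continuous with exponent $1/20$.

Weak convergence gives $\mu_n*\phi_T\to\mu*\phi_T$, uniformly on $\R$ and for bounded $T$. Together with \eqref{LP}, this shows that $\mu_n*\phi_{T_*}\to\varrho$ uniformly. Finally, by \eqref{sandwich} and Theorem \ref{wegner}, the masses that $\mu_n$ and $\mu_n*\phi_{T_*}$ give to any interval differ by $O(1/T_*)=o(m^{-1/2})$.
\end{proof}

\section{Covariance}\label{covariance}

This section shows that smoothing a step hardly changes its fluctuation.

\begin{theorem}\label{step}
There is $c>0$, depending only on $\delta$, such that for all steps $\one_y$ and all $T\ge1$,
\[
\sd S_n(\one_y-\Theta_{y,T})\le C(T^{-c}+m^{-c}).
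\]
\end{theorem}

\begin{definition}
A function $h:\R^d\to\R$ has \emph{type $\lambda$} if it extends to an entire function with $|h(z)|\le C_h\exp(\lambda\sum_j|\operatorname{Im}z_j|)$ for some $C_h<\infty$.
\end{definition}

This property is preserved when some variables are fixed or integrated out. If $f$ is a bump at scale $T$ and the $M_j$ are real symmetric, then $a\mapsto\tr f(\sum a_jM_j)$ has type $2T\max\|M_j\|$. This follows from Fourier inversion and the bound $\|e^{iX-Y}\|\le e^{\|Y\|}$ for Hermitian $X,Y$.

We recall the large sieve inequality \cite{mont}. If the points $t_r$ are $1/\ell$-separated modulo $2\pi$, then
\begin{equation}\label{LS}
\text{the matrix }(e^{ijt_r})_{1\le j\le\ell,\ r}\text{ has operator norm at most }C\sqrt\ell .
\end{equation}
The following lemma is a version for nonlinear functions of independent variables.

\begin{lemma}\label{sieve}
Let $\mathcal T\subset[0,\pi]$ be $\Lambda/\ell$-separated. For $\theta\in\mathcal T$, let $h_\theta:\R^\ell\to[-M,M]$ have type $\ell^{0.005}$ and depend only on the orthogonal projection of its argument onto $V_\theta$. Then, for $a=(a_1,\dots,a_\ell)$,
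\[
\var\sum_{\theta\in\mathcal T}h_\theta(a)\le C\sum_{\theta\in\mathcal T}\var h_\theta(a)+CM^2\ell^{1-\delta/3}.
\]
\end{lemma}

\begin{proof}
By \eqref{irr}, $\mathcal T$ has $O(\ell^{0.4})$ irregular points. As $0.8<1-\delta/3$, we may discard them.

Let $\gamma$ denote the standard Gaussian density, and put $g_\theta(z)=h_\theta(U_\theta z)$ for $z\in\R^{2R}$. Subtracting constants, we may assume $\int g_\theta\gamma=0$. Put
\[
s_\theta^2=\int g_\theta^2\gamma,\qquad v_\theta=\int z\,g_\theta(z)\gamma(z)\,dz,
\]
so that $|v_\theta|\le s_\theta$. By the Paley--Wiener--Schwartz theorem, $g_\theta$ has spectrum in the ball of radius $\ell^{0.505}$.

\emph{Step 1: an Edgeworth expansion.} Fix $\theta\ne\theta'$. Let $U=(U_\theta,U_{\theta'})$, and let $\nu$ be the law of $Z=U^{\mathsf T}a\in\R^{4R}$. The covariance matrix $\Sigma$ of $Z$ has identity diagonal blocks and off-diagonal block $G=U_\theta^{\mathsf T}U_{\theta'}$. For $r=3,4$ let $K_r(t)=\sum_j\kappa_r(a_j)(Ut)_j^r$, where $\kappa_r$ is the $r$th cumulant. Then $|K_3|\le C\ell^{-1/2}$ and $|K_4|\le C\ell^{-1}$. Put
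\[
P=\tfrac16K_3+\tfrac1{24}K_4+\tfrac1{72}K_3^2,\qquad q=(1+P(-\nabla))\gamma_\Sigma,
\]
where $\gamma_\Sigma$ is the density of $N(0,\Sigma)$.

For $|t|\le\log\ell$, expanding the logarithm of each factor with the help of \eqref{mom} gives
\[
\E e^{i\langle t,Z\rangle}=e^{-\langle t,\Sigma t\rangle/2}(1+P(it))+O(\ell^{-1-\delta/2}\log^C\ell).
\]
For $\log\ell\le|t|\le4\ell^{0.505}$, Lemma \ref{arith} bounds the left side by $e^{-c\log^2\ell}$. Fix an even smooth function $\zeta$ equal to $1$ on $|t|\le3$ and to $0$ on $|t|\ge4$. Let $\rho$ have Fourier transform $\zeta(t/\ell^{0.505})$. Fourier inversion gives
\[
\|\nu*\rho-q\|_\infty\le C\ell^{-1-\delta/2}\log^C\ell .
\]
Truncating the $a_j$ at $\sqrt\ell$ and applying Bernstein's tail inequality gives $\mathbb P(|Z|>\log^2\ell)\le C\ell^{-1-\delta/2}$. The integrals of $|\nu*\rho|$ and $|q|$ over $|z|>2\log^2\ell$ obey the same bound. Hence $\int|\nu*\rho-q|\le C\ell^{-1-\delta/3}$.

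Convolution with $\rho$ does not change $g_\theta\otimes g_{\theta'}$, so
\begin{equation}\label{edge}
\E h_\theta h_{\theta'}=\int(g_\theta\otimes g_{\theta'})\,q+O(M^2\ell^{-1-\delta/3}).
\end{equation}
The same argument with one frequency, applied to $g_\theta$ and $g_\theta^2$, gives
\begin{equation}\label{onept}
\E h_\theta=O(M\ell^{-1/2}),\qquad \E h_\theta^2=s_\theta^2+O(M^2\ell^{-1/2}).
\end{equation}

\emph{Step 2: summation over pairs.} Put $\varepsilon_{\theta\theta'}=\|G\|^2+|K_3|+\ell^{-1}$. Since $\|G\|\le1/10$, expanding the Gaussian density gives, for $z=(z_1,z_2)$,
\[
|q(z)/\gamma(z)-1-\langle z_1,Gz_2\rangle|\le C\varepsilon_{\theta\theta'}e^{|z|^2/8}.
\]
As $e^{|z|^2/8}\in L^2(\gamma)$, the Cauchy--Schwarz inequality turns \eqref{edge} into
\begin{equation}\label{pair}
\E h_\theta h_{\theta'}=\langle U_\theta v_\theta,U_{\theta'}v_{\theta'}\rangle+O(\varepsilon_{\theta\theta'}s_\theta s_{\theta'})+O(M^2\ell^{-1-\delta/3}).
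\end{equation}
The sum of the first terms over $\theta\ne\theta'$ is at most $|\sum_\theta U_\theta v_\theta|^2$. This is at most $C\sum s_\theta^2$, by \eqref{LS} applied to each power of $j/\ell$ separately.

We claim that the matrix $(\varepsilon_{\theta\theta'})_{\theta\neq\theta'}$ has bounded operator norm. By \eqref{gram}, the part $\|G\|^2+\ell^{-1}$ has bounded row and column sums. Each coefficient of $K_3$ is a combination, with bounded coefficients, of the sums
\[
\ell^{-3/2}\sum_j\E[a_j^3]\,(j/\ell)^re^{ij(u\theta+u'\theta')},\qquad r<3R,\quad |u|,|u'|\le3,\quad u+u'\text{ odd}.
\]
Say $u\ne0$, and fix $\theta'$. The points $u\theta$ split into three $1/\ell$-separated families. By \eqref{LS}, the squared moduli of these sums add up over $\theta$ to $O(1/\ell)$. Thus $\sum_{\theta\ne\theta'}|K_3|^2\le C$, which proves the claim.

Summing \eqref{pair} and using \eqref{onept}, we get
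\[
\E\Big(\sum h_\theta\Big)^2\le C\sum s_\theta^2+CM^2\ell^{1-\delta/3}.
\]
Finally, $s_\theta^2\le\var h_\theta+CM^2\ell^{-1/2}$ by \eqref{onept}.
\end{proof}

Lemma \ref{sieve} concerns subspaces of bounded dimension. A martingale argument extends it to functions of long blocks.

\begin{lemma}\label{tensor}
Let $0<\epsilon\le\delta/40$, $1\le L\le m^{2/3}$ and $1\le D\le m^2$. Partition $\{0,\dots,n-1\}$ into intervals $I$ whose sizes are within a factor $2$ of $Ln/m$. Let $Y_I:\R^m\to[-M,M]$ have type $m^{0.001}$. Suppose that $\|Y_I(a)\|_2\le s$, and that $|Y_I(x)-Y_I(x')|\le D[x-x']_I$ for all $x,x'$. Then
\[
\sd\sum_IY_I(a)\le C_\epsilon\sqrt{m/L}\;D^\epsilon(s+D^{-1})+C_\epsilon Mm^{1/2-\delta/40}.
\]
\end{lemma}

\begin{proof}
Choose $R$ with $\epsilon(R-2)\ge5$. Let $K_0$ and $K_1$ be the least powers of two that are at least $LD^{\epsilon/2}$ and $Lm^\epsilon$, respectively. For each power of two $K\in[K_0,K_1]$, repeated bisection divides $\{1,\dots,m\}$ into $K$ intervals, which we call groups. Their lengths satisfy $\ell\asymp m/K$ and $\ell\ge m^{0.3}$.

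Put $\theta_I=\theta_{\min I}$. Discard those $I$ for which $\dist{2\theta_I}<\Lambda/\ell$ for one of these lengths. There are $O(m^\epsilon)$ of them, so this costs $O(Mm^\epsilon)$.

Let $P_I^K$ be the orthogonal projection of $\R^m$ onto the vectors whose restriction to every group lies in $V_{\theta_I}$. Its range increases with $K$. It is block diagonal with entries $O(1/\ell)$, so it is bounded for the norm $\sum|x_j|$. Hence $Y_I^K=Y_I\circ P_I^K$ has type $Cm^{0.001}\le\ell^{0.005}$.

For $k\in I$, the phase $j(\theta_k-\theta_I)$ varies by $O(L/K)$ on each group. Expand $e^{ij(\theta_k-\theta_I)}$ there to degree $R-2$. This shows that the coefficient vectors of the linear forms $\alpha_k$ and $\beta_k$ lie within distance $C(L/K)^{R-1}$ of the range of $P_I^K$. Therefore
\begin{equation}\label{taylor}
\|Y_I-Y_I^K\|_2\le CD(L/K)^{R-1}.
\end{equation}

Fix $K$. Let $Z_I=Y_I^K$ if $K=K_0$, and $Z_I=Y_I^K-Y_I^{K/2}$ otherwise. In both cases $Z_I$ is a function of $P_I^Ka$. Divide the intervals $I$ into $O(K/L)$ classes so that, within each class, the $\theta_I$ are $\Lambda/\ell$-separated for all groups, and lie all in $[0,\pi]$ or all in $[\pi,2\pi]$.

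Let $\mathcal G_i$ be the $\sigma$-field generated by the entries in the first $i$ groups. Conditionally on $\mathcal G_{i-1}$, Lemma \ref{sieve} applies to the functions $\E[Z_I\mid\mathcal G_i]$ of the $i$th group, for $I$ in one class. Sum over $i$, using on both sides the identity
\[
\var Z=\sum_i\E\var\big(\E[Z\mid\mathcal G_i]\bigm|\mathcal G_{i-1}\big).
\]
For one class this gives $\var\sum Z_I\le C\sum\var Z_I+CM^2m^{1-\delta/10}$. Adding the classes,
\[
\sd\sum_IZ_I\le C\sqrt{K/L}\,\sqrt{m/L}\,\max_I\|Z_I\|_2+C(K/L)Mm^{1/2-\delta/20}.
\]

Now sum over $K$. The second terms contribute $O(Mm^{1/2-\delta/40})$. By \eqref{taylor}, the first term is $O(\sqrt{m/L}\,D^\epsilon(s+D^{-1}))$ for $K=K_0$, and the other first terms add up to $O(\sqrt{m/L}\,D^{-1})$. The remainder $\sum_I(Y_I-Y_I^{K_1})$ has $L^2$ norm $O(m^{-2})$, again by \eqref{taylor}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{step}]
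We first show that every bump $f$ at scale $T\le T_*$ satisfies
\begin{equation}\label{bump}
\sd S_n(f)\le CT^{-c}.
\end{equation}
Put $\eta=\delta/50$ and $\epsilon=\eta/4$. Let $\mathcal I_g$ be the $g$th generation in the repeated bisection of $\{0,\dots,n-1\}$, and let $L_g=2^{-g}m$. Stop at the generation $g_0$ with $T^\eta\le L_{g_0}<2T^\eta$. Then
\[
\sqrt m\,S_n(f)=\sum_{I\in\mathcal I_{g_0}}\frac mn\tr f(H_I)+\sum_{g<g_0}\sum_{I\in\mathcal I_g}\frac mn\Delta_I(f).
\]
We estimate each generation separately, writing $L=L_g$.

\emph{The last generation.} Take $Y_I=\frac mn\tr f(H_I)$. It has type $CT/\sqrt m\le m^{0.001}$. By \eqref{tr1} and \eqref{HS}, Lemma \ref{tensor} applies with $M=CL$ and $D=CTL$. Since $f^2\le C\chi_{y,\sqrt T}$, Theorem \ref{wegner} gives
\[
\E Y_I^2\le CL^2\int f^2d\mu_I\le CL^2T^{-1/2}.
\]
So this generation has standard deviation at most $C\sqrt m\,(T^{-1/5}+m^{-\delta/200})$.

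\emph{Generations with $L>m^{2/3}$.} The quantity $\frac mn\log^2\frac nm$ is bounded. Hence \eqref{Delta} gives, for every $g<g_0$,
\[
\Big\|\frac mn\Delta_I(f)\Big\|_2\le C\log^2(LT).
\]
By the triangle inequality, the generations with $L>m^{2/3}$ contribute $O(m^{1/3}\log^2m)$.

\emph{The other generations.} Apply Lemma \ref{lowrank} with $2^r\asymp m^2|I|^{3/2}$, and take
\[
Y_I=\frac mn\big(\tr f(H_I-B_2)-\tr f(H_{I'}\oplus H_{I''})\big).
\]
Then $\|Y_I-\frac mn\Delta_I(f)\|_2\le C/m$, which is negligible. By the rank bound in \eqref{tr1}, $|Y_I|\le C\log^2m$ on all of $\R^m$. Since $\|B_2\|_{\HS}\le C[a]_I$, the coefficient of each $a_j$ in $B_2$ has norm $O(m^{-1/2})$. So $Y_I$ again has type $m^{0.001}$, and we may take $D=CTL$ and $s=C\log^2(LT)$. Lemma \ref{tensor} bounds the standard deviation of this generation by
\[
C\sqrt{m/L}\,(LT)^\epsilon\log^2(LT)+Cm^{1/2-\delta/40}\log^2m .
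\]
The sum over $L\ge T^\eta$ is $O(\sqrt m\,(T^{-\eta/5}+m^{-\delta/50}))$. As $T\le m$, \eqref{bump} follows.

Now let $T\ge1$ be arbitrary. Let $k\ge0$ be least with $T'=2^kT\ge T_*$. Then
\[
\one_y-\Theta_{y,T}=\sum_{0\le i<k}\Psi_{y,2^iT}+(\one_y-\Theta_{y,T'}).
\]
By \eqref{bump}, the sum contributes $O(T^{-c})$. By \eqref{sandwich}, \eqref{bump} and Theorem \ref{wegner}, the last term contributes at most
\[
C\|S_n(\chi_{y,T_*})\|_2\le C\sd S_n(\chi_{y,T_*})+C\,\E S_n(\chi_{y,T_*})\le CT_*^{-c}+C\sqrt m/T_* .
\]
The theorem follows after decreasing $c$.
\end{proof}

\section{The limit law of $\tr f(A_n)$}\label{clt}

Theorem \ref{step} reduces the problem to smooth test functions. To reach polynomials, we sometimes assume in addition that
\begin{equation}\label{light}
\E\big[a_j^4e^{4|a_j|/\sqrt m}\big]\le C.
\end{equation}
This holds for Gaussian entries and for entries bounded by $\sqrt m$. It implies $\|\E e^{\pm2a_jD_j/\sqrt m}\|\le1+C/m$. Applying the Golden--Thompson inequality once for each $j$, as in \cite{AW}, gives
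\begin{equation}\label{expmom}
\E\tau(e^{2|A|})\le C.
\end{equation}
The same bound holds for the matrix $A^{(j)}$ obtained by setting $a_j=0$. For $F=S_n(f)$, we write $F_j(s)$ for $F$ regarded as a function of $a_j=s$.

\begin{lemma}\label{smooth}
Let $w\equiv1$, or let $w(x)=e^{|x|}$ and assume \eqref{light}. For $f\in C^2$,
\[
\sd S_n(f)\le C\big(|f'(0)|+\|f''/w\|_\infty\big).
\]
\end{lemma}

\begin{proof}
Normalize so that the bracket equals $1$. The divided differences of $f'$ at $x,x'$ are at most $w(x)+w(x')$ in modulus. Computing in the eigenbases of two symmetric matrices $M,M'$ gives
\[
\tau\big((f'(M)-f'(M'))^2\big)\le2\|M-M'\|^2\,\tau\big(w(M)^2+w(M')^2\big).
\]
Now $F_j'(s)=\tau\big(D_jf'(A^{(j)}+sD_j/\sqrt m)\big)$. By Weyl's inequality,
\[
|F_j'(s)-F_j'(0)|^2\le Cm^{-1}s^2\,w(2s/\sqrt m)^2\,\tau\big(w(A^{(j)})^2\big).
\]
The last factor is independent of $a_j$ and has bounded mean. The Efron--Stein inequality now yields
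\[
\var F\le\sum_j\E(F_j(a_j)-F_j(0))^2\le C+2\sum_j\E F_j'(0)^2\le C+4\,\E\sum_j\tau(D_jf'(A))^2 .
\]
The $D_j$ are orthogonal for $\tau$, and $\tau(D_j^2)\le2$. By Bessel's inequality the last sum is at most $2\tau(f'(A)^2)$, which has bounded mean.
\end{proof}

\begin{lemma}\label{approx}
For $f\in\mathcal F$ there are polynomials $Q_k$, depending only on $f$ and $\delta$, such that
\[
\lim_{k\to\infty}\limsup_{n\to\infty}\sd S_n(f-Q_k)=0
\]
whenever the entries satisfy \eqref{mom} and \eqref{light}.
\end{lemma}

\begin{proof}
By linearity and reflection, we may assume that $f$ is nondecreasing and vanishes on $(-\infty,0]$. Then $f=\int\one_y\,d\nu(y)$ for suitable steps $\one_y$ and a measure $\nu$ on $[0,\infty)$ of polynomial growth.

Let $c$ be as in Theorem \ref{step}, and choose $q>0$ with $\int(1+y)^{-cq}d\nu<\infty$. Put $T_y=T(1+y)^q$ and $g=\int\Theta_{y,T_y}d\nu(y)$. Since $\phi$ is Schwartz, $g$ is smooth and $g''$ grows at most polynomially.

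By \eqref{expmom}, $\|S_n(\one_y-\Theta_{y,T_y})\|_2\le C_N\sqrt m(1+y)^{-N}$ for every $N$. Combining this with Theorem \ref{step} and Minkowski's inequality,
\[
\sd S_n(f-g)\le CT^{-c}+C_N\int\min\{m^{-c},\sqrt m(1+y)^{-N}\}\,d\nu(y).
\]
For $N$ large the integral tends to zero, as one sees by splitting it at a small power of $m$.

By Bernstein's weighted approximation theorem, $g''$ can be approximated by polynomials in the norm $\sup_xe^{-|x|}|h(x)|$. Integrate twice and apply Lemma \ref{smooth}. Letting $T\to\infty$ finishes the proof.
\end{proof}

\begin{lemma}\label{lindeberg}
Let $0<\vartheta<1/4$. Consider two arrays of entries, both satisfying \eqref{mom} and bounded by $2m^\vartheta$. Suppose their third and fourth moments differ by $o(1)$, uniformly in $j$. For each polynomial $Q$ and each $t\in\R$, the two values of $\E S_n(Q)$ differ by $o(1)$, and so do those of $\E e^{itS_n(Q)}$.
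\end{lemma}

\begin{proof}
We use Lindeberg's method and exchange the entries one at a time. Let $F=S_n(Q)$ and $u=|F_j'(0)|$. We claim that, for every intermediate array,
\begin{equation}\label{u4}
\E u^4\le Cm^{-2}.
\end{equation}
Indeed, $\tau(D_j(A^{(j)})^p)$ equals $m^{-p/2}$ times a sum of monomials $a_{j_1}\cdots a_{j_p}$ with bounded coefficients. A monomial occurs only if $\pm j_1\pm\dots\pm j_p=j$ for some choice of signs. In the fourth moment, fix the signs and partition the $4p$ positions according to equal indices. Only partitions without singletons contribute.

If the four linear constraints are ignored, a block of size $r$ contributes at most $m^{1-r/2}\max_i\E|a_i|^r$. This is $1$ for $r=2$, $O(m^{-1/2})$ for $r=3$, and $O(m^{-1})$ for $r\ge4$. As $4p$ is even, a partition other than a pairing contributes $O(m^{-1})$. Since $j\ne0$, each constraint is impossible or nontrivial, which saves another factor $m^{-1}$. For a pairing, a variable that occurs in the first constraint is absent from at least two of the others. The system then has rank at least two, which saves $m^{-2}$. This proves \eqref{u4}.

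By H\"older's inequality for traces and \eqref{expmom},
\begin{equation}\label{derivs}
|F_j^{(k)}(s)|\le Xm^{-(k-1)/2}\qquad(k\ge1,\ |s|\le\sqrt m),
\end{equation}
where $X\ge1$ is independent of $a_j$ and has bounded moments of all orders. Taylor's formula with a fourth-order remainder shows that each exchange alters $\E F$ by $o(1/m)$.

Let $\Phi=e^{itF_j}$. The chain rule, \eqref{u4} and \eqref{derivs} give $\E|\Phi'''(0)|+\E|\Phi^{(4)}(0)|\le C/m$. For $|s|\le2m^\vartheta$, put $v=|F_j'(s)|\le u+X|s|m^{-1/2}$. Then
\[
|\Phi^{(5)}(s)|\le CX^2\big(v^5+v^3m^{-1/2}+vm^{-1}+m^{-3/2}\big)\le CX^7\big(u^3+(1+|s|)m^{-3/2}\big).
\]
So the fifth-order Taylor remainder has expectation at most
\[
Cm^{-3/2}\,\E(|a_j|^5+a_j^6)\le Cm^{2\vartheta-3/2}=o(1/m).
\]
Each exchange therefore alters $\E e^{itF}$ by $o(1/m)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Theorem \ref{step} with $T=1$ and Lemma \ref{smooth} with $w\equiv1$ give $\sd S_n(\one_y)\le C$. By Minkowski's inequality, $\sd S_n(f)\le C\TV(f)$. For bounded $m$ this estimate is trivial.

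We next introduce two auxiliary sets of entries. Let $\gamma_j=\E a_j^3$, so that $\kappa-\gamma_j^2\ge1$. There is a variable $a_j'$ with mean $0$ and variance $1$ supported on the roots of $x^3-\gamma_jx^2-(\kappa-\gamma_j^2)x$. Its third and fourth moments are $\gamma_j$ and $\kappa$. Take the $a_j'$ independent. They are uniformly bounded, so Theorem A applies to them. With $Q_k$ as in Lemma \ref{approx}, it follows that
\begin{equation}\label{sigma}
\sigma(f):=\lim_{k\to\infty}\sigma(Q_k)=\lim_{n\to\infty}\sd S_n'(f)
\end{equation}
exists, where $S_n'$ is formed from the $a_j'$. The first limit shows that $\sigma(f)$ depends only on $f,b,\kappa,\delta$. The second shows that it does not depend on $\delta$.

Now choose $\vartheta\in(\frac1{4+\delta},\frac14)$ and put $q=C_0m^{-\vartheta(4+\delta)}$, so that $mq\to0$. Using independent auxiliary randomness for each $j$, enlarge $\{|a_j|>m^\vartheta\}$ to an event of probability $q$. On this event replace $a_j$ by its conditional mean plus or minus its conditional standard deviation, with a fair sign. Call the result $\tilde a_j$.

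The $\tilde a_j$ are bounded by $2m^\vartheta$ and satisfy \eqref{mom} with a larger constant. By H\"older's inequality, their third and fourth moments are $\gamma_j+o(1)$ and $\kappa+o(1)$, uniformly in $j$. Let $\tilde S_n$ be formed from them. Theorem A and Lemma \ref{lindeberg} give the CLT for each $\tilde S_n(Q_k)$. Lemma \ref{approx} then gives
\[
\tilde S_n(f)-\E\tilde S_n(f)\longrightarrow N(0,\sigma(f)^2).
\]
The difference $W=S_n(f)-\tilde S_n(f)$ vanishes outside an event of probability at most $mq$. So $S_n(f)-\E\tilde S_n(f)$ has the same limit. That limit has the unique median $0$, which proves the first assertion.

For centering by the expectation, we need $\E W\to0$. We have $|\E W|\le\sqrt{mq}\,\|W\|_2$. If $\TV(f)<\infty$, the variance bound gives $\|W\|_2\le C+|\E W|$, and hence $\E W\to0$. If all moments of the entries are bounded, so are those of $\mu_n$ \cite[Theorem 3.1]{LSW}, and $\|W\|_2\le C\sqrt m$. In that case we run the truncation with $\vartheta=1/5$ and moment exponent $15$ in place of $4+\delta$. Then $q=O(m^{-3})$, and again $\E W\to0$.
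\end{proof}

\begin{proof}[Proof of Corollary \ref{count} and Remark \ref{diag}]
The first assertion is a case of Theorem \ref{main}. If $x_n\to y$, Theorem \ref{step} and Lemma \ref{smooth} give $\limsup\sd S_n(\one_{x_n}-\one_y)\le CT^{-c}$ for every $T$, so this limit is zero. With Theorem \ref{density}, we obtain for all $t\in\R$ and all $y_n\to y$
\[
\frac{\sqrt m}n\big(\mathcal N_n(y_n+t/\sqrt m)-\E\mathcal N_n(y_n)\big)\longrightarrow N(t\varrho(y),\sigma_y^2).
\]
The remark follows by conditioning on $a_0$.

For the $y_n$ of the corollary, $\varrho(y)>0$ implies $y_n\to y$. Moreover, by Theorem \ref{wegner},
\[
|\E\mathcal N_n(y_n)-k_n|\le n\mu_n(\{y_n\})\le Cn/T_*=o(n/\sqrt m).
\]
It remains to note that $\lambda_{k_n}\le x$ if and only if $\mathcal N_n(x)\ge k_n$.
\end{proof}

\section{Positivity of the limiting variance}\label{pos}

We bound $\sigma(f)$ from below through the Gaussian model. In this section $F$ denotes $S_n(f)$ as a function of the entries, evaluated at a standard Gaussian vector $g$ unless stated otherwise. Let $\Pi$ be the projection onto the Wiener chaoses of order at least three, and put $d_j=\E[F\,(g_j^2-1)]$.

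\begin{lemma}\label{chaos}
For $f\in\mathcal F$,
\[
\sigma(f)^2\ge\limsup_{n\to\infty}\Big(\|\Pi F\|_2^2+\frac{\kappa-1}4\sum_jd_j^2\Big).
\]
If $\TV(f)<\infty$, then $m^{-1/2}\sum_jd_j\to\int x\varrho(x)\,df(x)$.
\end{lemma}

\begin{proof}
By orthogonality,
\begin{equation}\label{bessel}
\var F\ge\|\Pi F\|_2^2+\tfrac12\sum_jd_j^2 .
\end{equation}
In view of Lemma \ref{approx}, the first assertion follows if we show for polynomial $f$ that
\begin{equation}\label{kdep}
\sigma(f)^2=\var F+\frac{\kappa-3}4\sum_jd_j^2+o(1).
\end{equation}

Replace the $g_j$, one at a time, by symmetric variables of variance $1$ with values in $\{0,\pm\sqrt\kappa\}$. At step $j$ write $F_j(s)=\sum_kc_ks^k$. The proofs of \eqref{u4} and \eqref{derivs} give $\|c_1\|_2\le Cm^{-1/2}$ and $\|c_k\|_2\le Cm^{-(k-1)/2}$ for $k\ge2$. Each step changes the mean by $O(m^{-3/2})$. Hence, if $z$ is the Gaussian mean, Lemma \ref{smooth} gives $\|c_0-z\|_2\le C$. Step $j$ therefore changes $\E(F-z)^2$ by $(\kappa-3)\E c_2^2+O(m^{-3/2})$.

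Now $\sqrt m\,c_2$ is a fixed linear combination of traces $\tau(D_j(A^{(j)})^pD_j(A^{(j)})^{p'})$. Expand its square as in the proof of \eqref{u4}. Partitions other than pairings contribute $O(m^{-1/2})$. A pairing that joins the two traces meets a nontrivial linear constraint and contributes $O(m^{-1})$. Up to $O(m^{-1})$, the remaining pairings factorize and do not depend on the laws of the entries. Since $d_j=\E\,\partial_j^2F(g)$, we get $\E c_2^2=d_j^2/4+O(m^{-3/2})$. Summing over $j$ and using Theorem A proves \eqref{kdep}.

For the second assertion, first replace $f$ by $h=f*\phi_T$. Gaussian integration by parts gives
\[
m^{-1/2}\sum_jd_j=\E\tau(Ah'(A))\longrightarrow\int x\varrho\,dh .
\]
By Theorem \ref{step} and \eqref{bessel}, the replacement changes the left side by $O(T^{-c}+m^{-c})$. The function $x\varrho(x)$ is continuous and bounded, because $\varrho$ is H\"older continuous and $\mu$ has exponential tails by \eqref{expmom}. So $\int x\varrho\,dh\to\int x\varrho\,df$ as $T\to\infty$.
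\end{proof}

\begin{proof}[Proof of Theorem \ref{positive}]
The lower bound follows from Lemma \ref{chaos} and the Cauchy--Schwarz inequality. For the second assertion we show, for every $\kappa\ge1$ and every Lipschitz $f$ with $\TV(f)<\infty$, that
\begin{equation}\label{zero}
\sigma(f)=0\quad\Longrightarrow\quad\int x\varrho\,df=0 .
\end{equation}

Fix $w\in C_c^\infty(0,1)$ with $0\le w\le1$. Let $w_j=w(j/m)$ and $v_\theta=m^{-1/2}(w_j\cos j\theta)_{j\le m}$. Let $A(v_\theta)$ be the matrix $A$ with entries $a=v_\theta$. It is a principal submatrix of a circulant of order $2n$ with eigenvalues
\[
\frac2m\sum_jw_j\cos(j\theta)\cos\frac{\pi jk}n=O\Big(\sum_\pm\big(1+m\dist{\theta\pm\pi k/n}\big)^{-2}\Big).
\]
For $s\ge1$, the matrix $sA(v_\theta)$ is therefore the sum of one of rank $O(\sqrt s\,n/m)$ and one of trace norm $O(\sqrt s\,n/m)$. By \eqref{tr1}, with $C$ depending on $f$ and $w$,
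\begin{equation}\label{sublinear}
\sqrt m\,|F(g+sv_\theta)-F(g)|\le C\sqrt s .
\end{equation}

Let $\mathcal E$ be the average of $\exp(s\langle v_\theta,g\rangle-s^2|v_\theta|^2/2)$ over $\theta\in[0,2\pi]$. The average of $\E F(g+sv_\theta)$ equals $\E[F\mathcal E]$. The components of $\mathcal E$ in the chaoses of order $0$, $1$ and $2$ are $1$, $0$ and $\frac{s^2}{4m}\sum_jw_j^2(g_j^2-1)$. Furthermore,
\[
\|\Pi\mathcal E\|_2^2\le e^{s^2}\iint\langle v_\theta,v_{\theta'}\rangle^2\frac{d\theta\,d\theta'}{4\pi^2}\le\frac{e^{s^2}}m .
\]
If $\sigma(f)=0$, then $\|\Pi F\|_2\to0$ by Lemma \ref{chaos}. So \eqref{sublinear} yields
\[
s^2\limsup_{n\to\infty}\Big|m^{-1/2}\sum_jw_j^2d_j\Big|\le C\sqrt s .
\]
Letting $s\to\infty$ shows that this upper limit is zero. Since $\sum d_j^2\le C$ by \eqref{bessel}, we may let $w\to1$ in $L^2(0,1)$. Lemma \ref{chaos} then gives \eqref{zero}.

Finally, for $r>0$ let $Z=\{y\in[-r,r]:\sigma_y=0\}$, which is a Borel set by \eqref{sigma}. Put
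\[
f=\int_Z\operatorname{sgn}(y)\,\one_{(y,\infty)}\,dy .
\]
By \eqref{sigma}, Minkowski's inequality and bounded convergence, $\sigma(f)\le\int_Z\sigma_y\,dy=0$. Hence \eqref{zero} gives $\int_Z|y|\varrho(y)\,dy=0$, that is, $\mu(Z)=0$. As $r$ is arbitrary, the theorem follows.
\end{proof}

\end{document}
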